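# Complete Electroweak Matching of Rayleigh Dark Matter and the Neutrino Floor at the LHC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Dirac dark matter (DM) candidate that interacts only through $\bar\chi\chi B_{\mu\nu}B^{\mu\nu}$ and $\bar\chi\chi W^i_{\mu\nu}W^{i\mu\nu}$. LHC data were known to cover the neutrino floor for the first operator, but for the second only below a DM mass of about 10 GeV. We extend the coverage to every combination of the two. We first obtain the complete short-distance scattering amplitude at first order in the electroweak couplings. It contains leading-order terms missing from the standard result, and the two-photon term enters with the opposite relative sign. We then derive an analytic mono-jet cross section from weak boson fusion. For contact interactions, $\Lambda=1$ TeV and a 70% signal efficiency, the ATLAS Run 2 limit implies $\sigma^{\rm SI}_N\lesssim6\times10^{-50}\,{\rm cm}^2$ on xenon for $m_\chi\lesssim100$ GeV, whatever the ratio of the coefficients. This ceiling remains under the floor for heavier DM, up to about 1 TeV.

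## I. INTRODUCTION

Direct detection experiments are approaching the level at which neutrino scattering hides a DM signal [1,2]. For xenon this floor has a minimum of about $10^{-49}\,{\rm cm}^2$ at a DM mass of a few tens of GeV, and it rises to about $10^{-48}\,{\rm cm}^2$ or more at 1 TeV. We say that a collider search *covers* the floor if it excludes every coupling that would give a cross section above it.

Cao, Wei and Xiang [3] asked whether this happens for DM that couples only to electroweak gauge bosons, taking one operator at a time. They found that the mono-photon search covers the floor for the hypercharge operator. For the $SU(2)_L$ operator, coverage failed above $m_\chi\simeq10$ GeV.

The answer depends on the loop-induced coupling to nuclei. Two-photon exchange was studied in Refs. [4–7]. The electroweak logarithms were given by Crivellin and Haisch [8], whose result is used in Ref. [3] and is, to our knowledge, the most complete one available.

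It also depends on the collider bound. Crivellin, Haisch and Hibbs [9] showed with 8 TeV data that tree-level production with two jets makes the mono-jet search the best probe of the $SU(2)_L$ operator. This process is absent from the mono-jet discussion of Ref. [3]. More recently, Barducci et al. [10] analyzed scalar DM, and CMS [11] set a Run 2 mono-photon limit on fermionic DM for equal coefficients.

In this work we improve both ingredients and combine them into a ceiling on the nuclear cross section in the whole coupling plane. All numbers are evaluated by hand from the formulas shown. No events are simulated.

Section II A derives the nuclear amplitude, Sec. II B the LHC bounds, and Sec. II C the ceiling and its limitations. We conclude in Sec. III. Two appendices give the matching functions and the mono-jet integrals.

## II. DARK MATTER CANDIDATE COUPLES TO GAUGE BOSONS

As in Refs. [3,8], we assume that the only DM interactions in the $\overline{\rm MS}$ Lagrangian at the scale $\Lambda$ are

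$$\mathcal L_{\rm eff}=\bar\chi\chi\left(\mathcal C_B B_{\mu\nu}B^{\mu\nu}+\mathcal C_W W^i_{\mu\nu}W^{i\mu\nu}\right),\qquad \mathcal C_i\equiv C_i/\Lambda^3 .\tag{1}$$

The $\mathcal C_i$ are real and are quoted in ${\rm TeV}^{-3}$. We take $\Lambda=1$ TeV unless stated otherwise. We write $\kappa=1/16\pi^2$, and $s_\theta,c_\theta$ for the sine and cosine of the weak mixing angle.

### A. Operator analysis

At zero momentum transfer $S=\bar\chi\chi$ is a constant background. Equation (1) then multiplies each gauge kinetic term by $1-4\mathcal C_iS$. Rescaling the gauge fields turns this into

$$\delta\ln g'^2(\Lambda)=4\mathcal C_BS,\qquad \delta\ln g^2(\Lambda)=4\mathcal C_WS,\tag{2}$$

with all other $\overline{\rm MS}$ parameters fixed at $\Lambda$. This device is familiar for dilatons [12] and was applied to the photon operator in Ref. [6]. We apply it to the full Standard Model (SM).

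The interaction energy is the resulting shift of the nuclear mass $M_A$. The spin-independent cross section per nucleon is therefore

$$\sigma^{\rm SI}_N=\frac{16\,m_{\rm red}^2}{\pi}\,(a_B\mathcal C_B+a_W\mathcal C_W)^2,\tag{3}$$

$$a_B=\frac1A\frac{\partial M_A}{\partial\ln g'^2(\Lambda)},\qquad a_W=\frac1A\frac{\partial M_A}{\partial\ln g^2(\Lambda)},$$

where $m_{\rm red}$ is the DM–nucleon reduced mass. Every operator mixing and matching coefficient is thus a derivative of a known SM function. Below, $\delta$ denotes the response to a unit change of $\ln g'^2(\Lambda)$ or $\ln g^2(\Lambda)$.

**Running to the weak scale.** Take the Higgs potential $m^2|\phi|^2+\lambda|\phi|^4$ and define

$$\eta=\delta\ln y_t,\quad w_q=\delta\ln y_q,\quad \zeta=\delta\ln m^2,\quad d_B=\delta\ln g'^2(\mu),\quad d_W=\delta\ln g^2(\mu).$$

At one loop $\delta(1/g_i^2)$ does not run, so $d_i=g_i^2(\mu)/g_i^2(\Lambda)$ for the coupling that is varied. Linearizing the SM renormalization group equations [13] gives

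$$\begin{aligned}
\dot\eta&=-9y_t^2\eta+\tfrac94g^2d_W+\tfrac{17}{12}g'^2d_B,\\
\dot w_q&=-k_qy_t^2\eta+\tfrac94g^2d_W+3(Y_{qL}^2+Y_{qR}^2)g'^2d_B,\\
\dot\zeta&=-12\,\delta\lambda-12y_t^2\eta+\tfrac92g^2d_W+\tfrac32g'^2d_B,\\
\dot{\delta\lambda}&=-(48\lambda+12y_t^2-9g^2-3g'^2)\,\delta\lambda+24y_t^2(y_t^2-\lambda)\eta\\
&\quad+\left[9\lambda-\tfrac34(3g^2+g'^2)\right]g^2d_W+\left[3\lambda-\tfrac34(g^2+g'^2)\right]g'^2d_B .
\end{aligned}\tag{4}$$

A dot means $-\kappa^{-1}d/d\ln\mu$. The coefficient $k_q$ is 3 for the bottom quark and 6 for the lighter quarks. All four variations vanish at $\Lambda$.

Let $L=\ln(\Lambda/\mu_0)$, with $\mu_0$ the matching scale. At tree level $\delta\ln m_q=w_q+\zeta/2-\delta\lambda/2\lambda$, so the term linear in $L$ is

$$\delta\ln m_q=\kappa L\left\{6Y_{qL}Y_{qR}\,g'^2d_B+\frac{3}{8\lambda}\left[(3g^4+g^2g'^2)d_W+(g^2g'^2+g'^4)d_B\right]\right\}.\tag{5}$$

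The first term and the $3g^4$ term reproduce Ref. [8]. The other three are absent there. For the hypercharge operator they are more than twice as large as the term that was kept.

There is a further leading-order effect. The two-loop running of the strong coupling contains

$$\frac{dg_s}{d\ln\mu}\supset\kappa^2g_s^3(b_B+b_W),\qquad b_B=\tfrac{11}{6}g'^2,\quad b_W=\tfrac92g^2 .\tag{6}$$

Since $1/g_s^2=18\kappa\ln(\mu/\Lambda_{\rm QCD})$ for three flavors, a change of order $\kappa^2$ in $1/g_s^2$ changes $\Lambda_{\rm QCD}$ at order $\kappa$. The mixing into the gluon operator is thus of the same order as Eq. (5). A similar enhancement is known for electroweak multiplets [14].

**Matching.** We match at $\mu_0=173.3$ GeV, with $v$ the minimum of the Landau-gauge effective potential. Let $l_X=\ln(m_X^2/\mu_0^2)$ and $m_h^2=2\lambda v^2$. The minimum satisfies $m^2+\lambda v^2+\kappa\Delta=0$, where the gauge bosons contribute

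$$\Delta=\tfrac32g^2m_W^2\left(l_W-\tfrac13\right)+\tfrac34(g^2+g'^2)m_Z^2\left(l_Z-\tfrac13\right).\tag{7}$$

The five-flavor masses and strong coupling contain the factors $1+\kappa\theta_q$ and $1+\kappa^2g_s^2\theta_s$ [15], which are given in Appendix A. Let $D_i$ be the explicit derivative with respect to $\ln g_i^2$. Then

$$\begin{aligned}
\delta\ln v&=\frac\zeta2-\frac{\delta\lambda}{2\lambda}-\kappa\,d_i\frac{D_i\Delta}{m_h^2},\\
\delta\ln m_q&=w_q+\delta\ln v+\kappa\,d_iD_i\theta_q,\qquad \delta\ln m_t=\eta+\delta\ln v,\\
\delta_G&=-\frac{\kappa}{18}\left(2\int_{\mu_0}^{\Lambda}\frac{d\mu}{\mu}\,b_id_i-d_iD_i\theta_s\right).
\end{aligned}\tag{8}$$

Here $\delta_G$ is the direct shift of $\ln\Lambda_{\rm QCD}$. Adding the heavy-quark thresholds [16], the nucleon mass responds as

$$\frac{\delta m_N}{m_N}=\sum_{q=u,d,s}f_q\,\delta\ln m_q+f_G\Big(\frac2{27}\sum_{q=c,b,t}\delta\ln m_q+\delta_G\Big).\tag{9}$$

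Averaging the form factors of Ref. [3] over $^{131}$Xe gives $f_u=0.0128$, $f_d=0.0239$, $f_s=0.0447$ and $f_G=0.919$.

**Below the weak scale.** The fine-structure constant changes by $\delta\ln\alpha=\alpha/\alpha_i(\Lambda)$, which is 0.702 for $B$ and 0.225 for $W$. Per unit $\delta\ln\alpha$ there are three contributions.

1. QED running down to $\mu_q=1$ GeV for $u,d,s$, 1.3 GeV for $c$ and 4.2 GeV for $b$ gives

$$\delta\ln m_q=\frac{3\alpha Q_q^2}{2\pi}\ln\frac{\mu_0}{\mu_q},\qquad \delta_G=-\frac{\alpha}{18\pi}\sum_qQ_q^2\ln\frac{\mu_0}{\mu_q}.\tag{10}$$

   With $\alpha\simeq1/133$, Eq. (9) yields $0.82$ MeV from the masses and $-0.69$ MeV from $\delta_G$.

2. The long-distance self-energies of the proton and neutron, 0.63 and $-0.13$ MeV [17], average to 0.2 MeV. We assign an error of 0.5 MeV.

3. The Coulomb energy $E_C\simeq0.71\,Z(Z-1)A^{-1/3}$ MeV $=400$ MeV is proportional to $\alpha$ and gives 3.05 MeV per nucleon [12].

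The sum is $3.4\pm0.5$ MeV. At first order, the $\mu_0$ dependence cancels among Eqs. (5), (8) and (10), which checks the calculation.

The Coulomb energy and the QED quark masses both increase with $\alpha$, so they interfere *constructively*. Equivalently, $F_{\mu\nu}F^{\mu\nu}=-2\mathbf E^2$ for a static field, and its volume integral is $-4E_C<0$. References [3,5,8] use the same magnitude, 1.6 GeV, with a positive sign, and so obtain destructive interference.

**Result.** Table I collects the contributions. The inputs are listed in Appendix A.

**Table I.** Responses for $\Lambda=1$ TeV. The first seven rows are in units of $10^{-3}$.

| | $B$ | $W$ |
|---|---|---|
| $\eta,\ \zeta,\ \delta\lambda$ | 1.94, 2.04, 0.046 | 10.06, 20.42, 0.612 |
| $w_{u,c},\ w_{d,s},\ w_b$ | 1.97, 0.54, 0.57 | 10.20, 10.20, 10.34 |
| $\delta\ln v$ | 1.56 | 14.98 |
| $\delta\ln m_{u,c}$ | 3.05 | 26.7 |
| $\delta\ln m_{d,s}$ | 1.72 | 26.9 |
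| $\delta\ln m_b,\ \delta\ln m_t$ | 1.74, 3.50 | 26.4, 25.0 |
| $\delta_G$ | −0.242 | −2.84 |
| Quark masses (MeV) | 0.68 | 7.05 |
| Direct gluon term (MeV) | −0.21 | −2.45 |
| Electromagnetic terms (MeV) | 2.38 | 0.76 |

For xenon we obtain

$$a_B=2.85\pm0.4\ {\rm MeV},\qquad a_W=5.4\pm1.0\ {\rm MeV}.\tag{11}$$

The errors are estimates. That of $a_B$ comes mainly from the hadronic self-energy. That of $a_W$ allows for higher-order QCD corrections to Eq. (9) and for two-loop electroweak running.

In the same convention, the formulas of Refs. [3,8] give $(a_B,a_W)\simeq(-1.7,\,6.1)$ MeV. The hypercharge cross section therefore grows by a factor of 2.7. The direction in which the forward amplitude vanishes moves from $C_W/C_B\simeq+0.28$ to $-0.53$.

### B. Experimental searches

**Mono-photon.** For a quark with hypercharge $Y$ and isospin $T_3$, the amplitude for $q\bar q\to\gamma\chi\bar\chi$ is proportional to

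$$Q_q(c_\theta^2\mathcal C_B+s_\theta^2\mathcal C_W)+\frac{\hat s}{\hat s-m_Z^2}(T_3-Q_qs_\theta^2)(\mathcal C_W-\mathcal C_B)\simeq Y\mathcal C_B+T_3\mathcal C_W .$$

The kinematic distribution is the same for both chiralities. Summing over them, the up and down quark rates are proportional to the left-hand sides of

$$17\mathcal C_B^2+6\mathcal C_B\mathcal C_W+9\mathcal C_W^2\le32\,\mathcal C_0^2,\qquad 5\mathcal C_B^2-6\mathcal C_B\mathcal C_W+9\mathcal C_W^2\le8\,\mathcal C_0^2 .\tag{12}$$

For light DM, CMS excludes $\mathcal C_B=\mathcal C_W>\mathcal C_0=(0.94\ {\rm TeV})^{-3}$ [11], where we read their benchmark in the normalization of Ref. [18]. A point that violates both inequalities gives more signal in every bin than this benchmark. The allowed region therefore lies in the union of the two ellipses, for any parton distributions.

**Mono-jet.** The process $qq'\to qq'\chi\bar\chi$ proceeds at tree level from two valence quarks. We use the effective vector boson approximation [19]. The quark $q'$ emits a transverse boson with momentum fraction $z$ and spacelike virtuality $t$. The boson then scatters on $q$, which recoils with $p_T>p_0$.

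We keep only quarks of equal chirality and bosons with the helicity of the emitter. The other helicity configurations add positive terms. The photon, $Z$ and $W$ couplings are

$$\begin{aligned}
A_\gamma&=e^2Q'\,(Y\mathcal C_B+T_3\mathcal C_W),\\
A_Z&=(T_3'-Q's_\theta^2)(g^2T_3\mathcal C_W-g'^2Y\mathcal C_B),\\
A_W&=\tfrac12g^2\mathcal C_W ,
\end{aligned}\tag{13}$$

where primed charges belong to $q'$, and $A_W$ applies to left-handed $ud$ pairs.

The cross section is a product of three factors.

- The boson flux is $(8\pi^2)^{-1}(dz/z)\,t\,dt$ times the squared propagator.
- At squared energy $s$ and momentum transfer $t'$, the hard process has $|\mathcal M|^2=8A^2s^2/t'$, so $d\hat\sigma=A^2dt'/(2\pi t')$. This normalization crosses into the standard result $\sigma(e^+e^-\to\gamma a)=\alpha g_{a\gamma}^2/24$, with $g_{a\gamma}=4\mathcal C$.
- The DM pair of squared mass $s'$ contributes $s'\beta^3ds'/8\pi^2$, where $\beta^2=1-4m_\chi^2/s'$.

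Put $T=t'/s$ and $U=1-T-s'/s$, so that $p_T^2=sTU$. For $m_\chi=0$, the integral of $s'ds'dt'/t'$ equals $s^2I(r)$ with $r=2p_0/\sqrt s$. Integrating over $U$ and substituting $T=\tfrac r2e^y$, we find

$$I(r)=\int_0^{{\rm arccosh}(1/r)}(1-r\cosh y)^2dy=\Big(1+\frac{r^2}2\Big){\rm arccosh}\frac1r-\frac32\sqrt{1-r^2}.\tag{14}$$

The spin average gives a factor $1/4$, and either proton can supply the hard quark. Hence

$$\sigma_j=\frac1{256\pi^5}\sum_{q,q'}K_{qq'}J_{qq'},\tag{15}$$

$$K_{qq'}=\sum_{LL,RR}\int t\,dt\left[\Big(\frac{A_\gamma}{t}+\frac{A_Z}{t+m_Z^2}\Big)^2+\frac{A_W^2}{(t+m_W^2)^2}\right],$$

$$J_{qq'}=\int ds\,s\,I(r)\int dx\,dx'\,q(x)\,q'(x')\,\Theta(xx'E_{pp}^2-s),$$

where $E_{pp}$ is the collider energy. We restrict the emission to $t<p_0^2/4$, where the collinear approximation applies, and cut the photon term off at $t=10\ {\rm GeV}^2$. For $E_{pp}=13$ TeV and $p_0=1.2$ TeV, Appendix B gives

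$$\sigma_j\simeq\left(0.173\,\mathcal C_B^2+0.038\,\mathcal C_B\mathcal C_W+0.727\,\mathcal C_W^2\right){\rm fb}.\tag{16}$$

This form is positive definite, so the search has no blind direction.

Equation (15) can be checked against a published simulation. Reference [9] finds that a fiducial cross section of 6.1 fb corresponds to $\mathcal C_W=(0.6\ {\rm TeV})^{-3}$, at 8 TeV with missing momentum above 500 GeV. This is $0.28\,\mathcal C_W^2$ fb after all cuts. Equation (15) gives $0.18\,\mathcal C_W^2$ fb for the same energy and threshold. A lower value is expected, because we omit several helicity configurations, harder emissions, sea quarks and hadronic mono-$W/Z$ events.

With 139 fb$^{-1}$, ATLAS limits the visible cross section for missing momentum above 1.2 TeV to 0.3 fb at 95% confidence level [20]. We impose

$$\epsilon\,\sigma_j<0.3\ {\rm fb},\tag{17}$$

where $\epsilon$ accounts for the remaining cuts, the detector and radiative corrections. We adopt $\epsilon=0.7$. This is an assumption, although the comparison above, which corresponds to $\epsilon\simeq1.6$, suggests that it is conservative.

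For single operators, Eq. (17) gives $|\mathcal C_B|<1.6$ and $|\mathcal C_W|<0.77$. The latter is three times stronger than the bound $|\mathcal C_W|<2.3$ from Eq. (12), and six times stronger than that of Ref. [9].

### C. Coverage of the neutrino floor

For a positive matrix $G$, the Cauchy–Schwarz inequality gives

$$(a\cdot\mathcal C)^2\le(a^TG^{-1}a)\,(\mathcal C^TG\,\mathcal C).$$

Taking $G$ from Eq. (16) and $a$ from Eq. (11), we find $a^TG^{-1}a=82\ {\rm MeV}^2$ when $G$ is in fb. In Eq. (3) we use $m_{\rm red}\le m_N$ and

$$\frac{m_N^2}{\pi}\left(\frac{\rm MeV}{{\rm TeV}^3}\right)^2=1.09\times10^{-52}\,{\rm cm}^2 .$$

Together with Eq. (17), this gives our main result:

$$\boxed{\ \sigma_N^{\rm SI}({\rm Xe})\lesssim\frac{4.3\times10^{-50}\,{\rm cm}^2}{\epsilon\,R(m_\chi)}\quad\text{for every ratio }C_W/C_B .\ }\tag{18}$$

Here $R$ is the suppression of the mono-jet rate by the DM mass, with $R(0)=1$. Table II compares the two searches. The mono-photon column reproduces the pattern found in Ref. [3]. The mono-jet column lies under the minimum of the floor in every direction.

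**Table II.** Ceilings on $\sigma_N^{\rm SI}$ for light DM, in units of $10^{-50}\,{\rm cm}^2$.

| Direction | Mono-photon | Mono-jet ($\epsilon=0.7$) |
|---|---|---|
| $C_W=0$ | 3.9 | 3.5 |
| $C_B=0$ | 26 | 3.0 |
| Any | 26 | 6.2 |

To bound $R$, note that convexity gives $s'\beta^3\ge s'-6m_\chi^2$. Rescaling $T$ and $U$ then replaces $I(r)$ by the lower bound

$$(1-\rho)^2\,I\!\left(\frac r{1-\rho}\right),\qquad \rho=\frac{6m_\chi^2}{s}.$$

We evaluate this for the $ud$ channel, which is more suppressed than $uu$. The $dd$ channel is negligible.

| $m_\chi$ (GeV) | 100 | 300 | 500 | 1000 |
|---|---|---|---|---|
| $R\gtrsim$ | 0.98 | 0.83 | 0.62 | 0.18 |
| Ceiling ($10^{-50}\,{\rm cm}^2$) | 6.3 | 7.4 | 10 | 34 |

The floor rises roughly in proportion to $m_\chi$ above 100 GeV, so it stays above these values. The last column requires $\Lambda>2$ TeV. Repeating Sec. II A for $\Lambda=3$ TeV gives $(a_B,a_W)\simeq(2.9,\,6.9)$ MeV. The ceiling is then $8\times10^{-50}\,{\rm cm}^2$ for light DM and $4.5\times10^{-49}\,{\rm cm}^2$ at 1 TeV, still under the floor.

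The conclusion tolerates the following changes, taken one at a time.

- Raising both $a_i$ by their errors gives $8.4\times10^{-50}\,{\rm cm}^2$.
- The light-DM ceiling stays under $10^{-49}\,{\rm cm}^2$ for $\epsilon>0.43$. For the $SU(2)_L$ operator alone, $\epsilon>0.21$ is enough.
- At finite recoil the Coulomb term falls faster than the usual form factor [4,6]. Removing it entirely gives $2.4\times10^{-50}\,{\rm cm}^2$. Since $a^TG^{-1}a$ is convex in $a$, any partial suppression also respects Eq. (18).

Two assumptions of Ref. [3] remain essential. First, Eq. (1) is treated as a contact interaction at LHC energies. The DM pairs in Eq. (16) typically have masses of 2–3 TeV, while $\chi\bar\chi\to WW$ saturates tree-level unitarity near 2 TeV for $\mathcal C_W=0.77$. A completion that softens the vertex there reduces $\epsilon$ and can evade the bound. Second, no Higgs portal is present at $\Lambda$, although many completions generate one [6]. Equation (18) is therefore a statement about the effective theory (1), and not about all of its completions.

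## III. CONCLUSIONS

We have computed the nuclear amplitude of the two electroweak Rayleigh operators by differentiating SM running and decoupling relations. Compared with the standard result, the calculation adds the missing Higgs-quartic mixings, a two-loop gluon term of leading order, the finite weak-scale matching and the leading top-Yukawa corrections. It also reverses the relative sign of the two-photon term. These results do not depend on any collider assumption.

Combined with an analytic leading-order mono-jet rate, they imply that existing LHC data cover the xenon neutrino floor for any mixture of the two contact operators, up to DM masses of about 1 TeV. This includes the $SU(2)_L$ operator, for which coverage was previously found only below about 10 GeV. A detector-level recast of the mono-jet search would replace our assumed $\epsilon$ by a computed value.

## APPENDIX A: MATCHING FUNCTIONS

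We use the results of Martin [15], Eqs. (2.16), (2.20) and (2.21), and keep the terms that depend on $g$ or $g'$. For the quark masses,

$$\theta_q=\frac{9g^2+3g'^2}{16}+Q_qg'^2(T_3-Q_qs_\theta^2)\Big(3l_Z-\frac52\Big).$$

The bottom quark has the additional term $\tfrac34y_t^2[u^2\ln(m_t^2/m_W^2)-u]$, with $u=m_W^2/(m_t^2-m_W^2)$. For the strong coupling,

$$\begin{aligned}
\theta_s={}&y_t^2\left[\frac{2(P_1+xP_2)\varphi(x)}{3(4-x)^2}+\frac{P_1(1+\ln x)}{18}\right]-\frac89e^2l_t+3g^2l_W\\
&+\Big(\frac32g^2+\frac{25}{18}g'^2-\frac{14}9e^2\Big)l_Z+g^2(1+u)\ln\frac{m_t^2}{m_W^2}-\frac{21}8g^2-\frac{163}{216}g'^2+\frac{e^2}{18}.
\end{aligned}$$

Here $x=m_Z^2/m_t^2$, $P_1=80c_\theta^2-64c_\theta^4-7$, $P_2=8-40c_\theta^2+32c_\theta^4$, and

$$\varphi(x)=2\sqrt{\frac{x}{4-x}}\,{\rm Cl}_2\Big(2\arcsin\frac{\sqrt x}2\Big)-\Big(\frac43+\frac x6\Big)\ln x-\frac43+\frac x3 .$$

At $\mu_0$ we take $(g^2,g'^2,y_t^2,\lambda)=(0.420,\,0.128,\,0.878,\,0.126)$ [13] and $v=247$ GeV. Then $x=0.312$, $\varphi=0.902$ and $x\varphi'=-0.841$. The derivatives are:

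| | $D_i\Delta/m_h^2$ | $D_i\theta_{u,c}$ | $D_i\theta_{d,s}$ | $D_i\theta_b$ | $D_i\theta_s$ | $d_i(\mu_0)$ |
|---|---|---|---|---|---|---|
| $B$ | −0.116 | −0.077 | −0.061 | −0.061 | 0.143 | 0.980 |
| $W$ | −1.105 | 0.239 | 0.262 | 0.169 | −1.402 | 1.029 |

The fifth entry refers to the strong coupling. Its $y_t^2$ bracket contributes 0.152 for $B$ and 0.157 for $W$.

Equation (4) has the form $\dot X=MX+j$. We solve it as

$$X(\mu_0)=\kappa L\,j+\tfrac12(\kappa L)^2Mj+O(\kappa^3L^3),$$

with $M$ and $j$ evaluated at $\sqrt{\Lambda\mu_0}$. The integral in Eq. (8) is evaluated at the same midpoint. The midpoint values are:

| $\Lambda$ | $\kappa L$ | $g^2$ | $g'^2$ | $y_t^2$ | $\lambda$ | $d_B$ | $d_W$ |
|---|---|---|---|---|---|---|---|
| 1 TeV | 0.0111 | 0.414 | 0.130 | 0.806 | 0.110 | 0.990 | 1.014 |
| 3 TeV | 0.0181 | 0.410 | 0.130 | 0.768 | 0.101 | 0.984 | 1.023 |

## APPENDIX B: MONO-JET INTEGRALS

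We take $g^2=0.41$ and $g'^2=0.13$. For $t<(600\ {\rm GeV})^2$, the integrals in $K$ give

$$10.49A_\gamma^2+7.58A_\gamma A_Z+2.81A_Z^2+3.06A_W^2 .$$

Summing over chiralities, the coefficients are:

| | $\mathcal C_B^2$ | $\mathcal C_B\mathcal C_W$ | $\mathcal C_W^2$ |
|---|---|---|---|
| $K_{uu}$ | 0.0262 | 0.0086 | 0.0423 |
| $K_{ud}+K_{du}$ | 0.0137 | −0.0087 | 0.3335 |
| $K_{dd}$ | 0.0018 | 0.0001 | 0.0344 |

The integrals $J$ probe $x\sim0.3$–$0.6$. At a scale of 1 TeV we approximate the quark densities there by

$$xu(x)=1.5\,x^2\ln^4(1/x),\qquad xd(x)=0.42\,x^2\ln^5(1/x).$$

The normalizations match the global-fit moments $\langle x^2\rangle_u\simeq0.085$ and $\langle x^2\rangle_d\simeq0.03$ at 2 GeV [21]. Leading-order evolution multiplies these by $(0.0885/0.30)^{50/69}=0.41$, giving 0.035 and 0.012. As a check of the shape, the model gives $\langle x^3\rangle_{u-d}=0.0083$, compared with an evolved global-fit value of 0.0076.

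In the variable $\ln(1/x)$ both densities are gamma distributions, so the luminosity integral is exact:

$$\int dx\,dx'\,q\,q'\,\Theta(xx'E_{pp}^2-s)=n_qn_{q'}\,\mathcal P\!\left(k,\ 4\ln\frac{E_{pp}}{\sqrt s}\right).$$

Here $n_u=1.125$, $n_d=0.7875$, and $k=10,11,12$ for $uu,ud,dd$. The function $\mathcal P(k,\xi)=e^{-\xi}\sum_{n\ge k}\xi^n/n!$ is the regularized incomplete gamma function. At 13 TeV its values are:

| $\sqrt s$ (TeV) | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|
| $I$ | 0.0150 | 0.0964 | 0.205 | 0.317 | 0.426 | 0.527 |
| $10^3\,\mathcal P(10)$ | 75.0 | 22.6 | 6.03 | 1.38 | 0.258 | 0.037 |
| $10^3\,\mathcal P(11)$ | 37.3 | 9.22 | 2.02 | 0.376 | 0.057 | 0.006 |
| $10^3\,\mathcal P(12)$ | 17.2 | 3.47 | 0.622 | 0.095 | 0.012 | 0.001 |

Summing $2s^{3/2}I\,n_qn_{q'}\mathcal P$ in steps of 1 TeV gives

$$(J_{uu},J_{ud},J_{dd})=(1.18,\ 0.282,\ 0.065)\ {\rm TeV}^4 .$$

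With ${\rm TeV}^{-2}/256\pi^5=4.97$ fb, Eq. (16) follows.

For the 8 TeV check, the same steps give $J=(0.50,\,0.133,\,0.034)\ {\rm TeV}^4$. The $\mathcal C_W^2$ coefficients of $K$ are $(0.025,\,0.166,\,0.018)$, which yields 0.18 fb.
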